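\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\overline{N}_2}
\newcommand{\p}{\overline{p}}
\newcommand{\PP}{\overline{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ps}{pod}

\begin{document}
\title[$M_2$-rank differences to every modulus]{Formulas and signs for the $M_2$-rank differences of overpartitions to every modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lovejoy and Osburn evaluated the $M_2$-rank differences for overpartitions modulo $3$ and $5$. We evaluate them for every modulus $\ell\ge3$ and determine the sign of every coefficient. For all $\ell\ge 3$ and all $n$, the number of overpartitions of $n$ with $M_2$-rank congruent to $s$ modulo $\ell$ is non-increasing for $0\le s\le \ell/2$, and we find all cases of equality. We also settle a question left open by Lovejoy and Osburn by reducing their two longest formulas to the least possible number of products.
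\end{abstract}

\maketitle

\section{Introduction}
Dyson's rank of a partition is its largest part minus its number of parts. Atkin and Swinnerton-Dyer \cite{asd} sorted the partitions of $\ell n+d$ by rank modulo $\ell$, for $\ell=5$ and $7$, and expressed the differences between the classes by infinite products and generalized Lambert series.

This paper concerns the same problem for overpartitions, that is, partitions in which one copy of each part size may carry a bar. Lovejoy \cite{Lo} defined the $M_2$-rank of an overpartition as follows. Take half the largest part, rounded up, and subtract the number of parts which are even or overlined. Subtract a further $1$ if the largest part is odd and not overlined. Let $\N(m,n)$ count the overpartitions of $n$ with $M_2$-rank $m$, and let $\N(s,\ell,n)$ count those with $M_2$-rank congruent to $s$ modulo $\ell$. For $0\le d<\ell$ put
$$
R_{st}(d)=\sum_{n\ge0}\bigl(\N(s,\ell,\ell n+d)-\N(t,\ell,\ell n+d)\bigr)q^n .
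$$
Since $\N(m,n)=\N(-m,n)$, we may suppose that $0\le s<t\le\ell/2$, and all these series are sums of those with $t=s+1$.

Lovejoy and Osburn \cite[Theorems 1.1 and 1.2]{LO} found the $R_{st}(d)$ for $\ell=3$ and $5$. For instance, when $\ell=3$,
$$
R_{01}(1)=\frac{2(q^3;q^3)_\infty(q^6;q^6)_\infty}{(q;q)_\infty},
$$
where $(a_1,\dots,a_r;q)_\infty=\prod_{k\ge0}(1-a_1q^k)\cdots(1-a_rq^k)$. We give the empty overpartition rank $0$, so our $R_{0t}(0)$ exceeds theirs by $1$.

Identities and some inequalities were later found for the moduli $6$ and $10$ by Zhang \cite{Zh}, and for $4$ and $8$ by Gu and Su \cite{GS}. For a general modulus, Lovejoy and Osburn \cite{LO2}, following Hickerson and Mortenson \cite{HM2}, obtained formulas in terms of Appell--Lerch series and theta quotients (see also \cite{AOS}). Those quotients involve roots of unity and are not separated into the progressions $\ell n+d$. For odd $\ell$, Zhang and Zhong \cite{ZZ} proved that the classes are asymptotically equal in size, and Jennings-Shaffer and Uncu \cite[Section 8.3]{JU} gave a convergent series for $\N(s,\ell,n)$. Xiong and Zang \cite{XZ} proved monotonicity properties of the unreduced counts $\N(m,n)$.

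We determine both the series $R_{st}(d)$ and the signs of all their coefficients, for every $\ell\ge3$. Let $\epsilon$ be $1$ for even $\ell$ and $0$ for odd $\ell$, and set
$$
\theta(x)=(x,q^{2\ell}/x,q^{2\ell};q^{2\ell})_\infty,\qquad J=(q^{2\ell};q^{2\ell})_\infty,\qquad w=-(-q)^\ell .
$$
For $0<m<\ell/2$ and $0<a<\ell$ define
\begin{align}
f_m&=(-1)^{m+s}\Bigl(\frac{16\epsilon m}{\ell}-8\cdot\mathbf 1_{m>s}\Bigr)-2\cdot\mathbf 1_{m\in\{s,s+1\}},\label{fm}\\
\Sigma(m)&=\frac1{\theta(w)}\sum_{r\in\Z}\frac{(-1)^{\ell r}q^{\ell r(r+2)}}{1-q^{2\ell r+2m}},\qquad
T(m,a)=\frac{J^3\theta(q^{2a+2m})\theta(wq^{2a})}{\theta(w)\theta(q^{2m})\theta(q^{2a})},\notag\\
T(m,0)&=\frac{J^3\theta(q^{4m})}{2\ell\,\theta(q^{2m})^2}\sum_{k=0}^{\ell-1}\frac{\theta(q^{4mk+1})^2}{\theta(q^{4mk-2m+1})\theta(q^{4mk+2m+1})}.\notag
\end{align}
Write $\langle b\rangle=q^{b/\ell}$ if $\ell\mid b$, and $\langle b\rangle=0$ otherwise. Let $\Theta^{(d)}$ be the matrix, indexed by $0\le i,j<\ell$, with entries
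\begin{align*}
\Theta^{(d)}_{ij}&=\sum_{a=0}^{\ell-1}(-1)^a\langle a^2+j-i\rangle\,\theta(wq^{2a})\qquad(j\ne d),\\
\Theta^{(d)}_{id}&=\sum_{0<m<\ell/2}f_m\sum_{a=0}^{\ell-1}(-1)^a\langle a^2+2am-i\rangle\,T(m,a).
\end{align*}
Finally, let $H(n)$ be the Hurwitz class number, with $H(0)=-1/12$, and let
$$
D=\prod_{n\ge1}\bigl(1-q^{n/\gcd(n,\ell)}\bigr)^{\gcd(n,\ell)(3-(-1)^n)/2}.
$$

\begin{thm}\label{formula}
For $\ell\ge3$, $0\le s\le\ell/2-1$ and $0\le d<\ell$, we have
\begin{align*}
R_{s,s+1}(d)={}&\frac{\det\Theta^{(d)}}{D}-\sum_{0<m<\ell/2}(-1)^mf_m\langle2\ell m-m^2-d\rangle\,\Sigma(m)\\
&+\frac{8\epsilon(-1)^s}{\ell}\sum_{n\ge0}\bigl(H(4\ell n+4d)-4H(\ell n+d)\bigr)q^n .
\end{align*}
\end{thm}

For odd $\ell$ this has the same shape as the formulas of \cite{LO}: finitely many infinite products, together with Lambert series indexed by the square roots of $-d$ modulo $\ell$. The terms have mixed signs, as they already do in \cite{LO}. Our main result is that a negative coefficient never survives.

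\begin{thm}\label{sign}
Let $\ell\ge3$ and $0\le s<t\le\ell/2$. Every $R_{st}(d)$ has non-negative coefficients. More precisely, for all $n\ge1$,
$$
\N(s,\ell,n)\ge\N(t,\ell,n),
$$
and equality holds in exactly two cases:
\begin{itemize}
\item[(i)] $n\le2s$, when both sides are zero;
\item[(ii)] $\ell=2s+2$ and $n\in\{\ell+1,\ell+2\}$.
\end{itemize}
\end{thm}

For $\ell=5$, the formulas for $R_{02}(0)$ and $R_{02}(4)$ in \cite{LO} contain four and three products respectively, and it is left open there whether they can be simplified. Put $[a]=(q^a,q^{10-a};q^{10})_\infty$.

\begin{thm}\label{five}
For $\ell=5$, we have
\begin{align*}
R_{02}(0)&=\frac{J[4]}{[1]^5[2]^2[3]^7[5]}+\frac{5qJ}{[1]^3[2]^4[3]^5[4][5]},\\
R_{02}(4)&=4q\Sigma(1)+\frac{2J[4]^2}{[1][2]^7[3]^8}+\frac{4J}{[1]^5[2]^2[3]^2[4]^3[5]^2}.
\end{align*}
In each formula the sum of the two products has a zero in $0<|q|<1$, so it is not a single product.
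\end{thm}

The range of moduli in Theorem \ref{sign} is best possible. By \eqref{class} below, $\N(0,2,n)<\N(1,2,n)$ whenever $n\equiv7\pmod 8$.

The closest earlier results of this kind are due to Bringmann and Kane \cite{BK}, for the rank of partitions, and Ciolan \cite{Ci}, for Dyson's rank of overpartitions. Their inequalities for general moduli hold once $n$ exceeds a bound depending on the modulus. To cover all pairs $(\ell,n)$, we divide according to the size of $s/\sqrt n$. For large $s$ the inequality follows from convexity of $\N(m,n)$ in $m$, which does not involve $\ell$. For small $s$ we use a form of the circle method whose error term is independent of $\ell$. The moduli $3$ and $4$ are handled by a $q$-series identity, and the cases $n\le35$ by Table \ref{tab}.

The methods behind Theorem \ref{formula} are known ones. We split a Lambert series as in \cite{asd,HM2,LO}, and then use a determinant in the manner of Kolberg \cite{Ko}.

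Section 2 contains the generating functions and the results that we quote. In Section 3 we prove the convexity statement and the uniform estimate. Theorems \ref{formula} and \ref{sign} are proved in Section 4, and Theorem \ref{five} in Section 5.

\section{Preliminaries}
It suffices to treat $t=s+1$, so the letter $t$ is free from now on. Fix $\ell\ge3$ and $s\ge 0$ with $2s+2\le\ell$, and put
$$
C(n)=\N(s,\ell,n)-\N(s+1,\ell,n),\qquad c_m(n)=\tfrac12\bigl(\N(m,n)-\N(m+1,n)\bigr).
$$
The symmetry of the rank gives
\begin{equation}\label{wrap}
C(n)=2\sum_{k\ge0}\bigl(c_{s+k\ell}(n)-c_{\ell-1-s+k\ell}(n)\bigr).
\end{equation}

Let $\PP=\sum\p(n)q^n=1/\sum_{k\in\Z}(-1)^kq^{k^2}$ be the generating function for overpartitions. With $z=e^{2ix}$, put
$$
A(x,n)=\sum_m\N(m,n)z^m,\qquad K_x(X)=\frac{(1-z)(1-1/z)X}{(1-zX)(1-X/z)}.
$$
Lovejoy's generating function \cite{Lo} may be written in the two forms
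\begin{gather}
\sum_{n\ge0}A(x,n)q^n=\PP\Lambda_x,\qquad \Lambda_x=\sum_{k\in\Z}(-1)^kq^{k^2}K_x(q^{2k}),\label{gen}\\
\sum_{n\ge1}c_m(n)q^n=\PP\sum_{k\ge1}(-1)^{k+1}q^{k^2+2km}\frac{(1-q^{2k})^2}{1+q^{2k}}\qquad(m\ge0).\label{genc}
\end{gather}

Bringmann and Lovejoy \cite{BL} proved the first equality in
\begin{equation}\label{class}
A(\pi/2,n)=\tfrac13r_3(n)-8H(n)=4H(4n)-16H(n),
\end{equation}
where $r_3(n)=12H(4n)-24H(n)$ counts representations by three squares. A reduced form of discriminant $-4n$ has first coefficient $a\le\sqrt{4n/3}$, and at most $a$ possible middle coefficients. Thus $0\le2H(n)\le H(4n)\le n$ for $n\ge3$, and
\begin{equation}\label{classbound}
|A(\pi/2,n)|\le4n\qquad(n\ge3).
\end{equation}

Set $h=\pi/\ell$, $x_j=jh$, $\phi=(2s+1)h$, and
$$
\Lambda=\sum_{r\ge0}\lambda_rq^r=\frac4\ell\sum_{0<j<\ell/2}\sin x_j\,\sin (j\phi)\,\Lambda_{x_j}.
$$
Fourier inversion modulo $\ell$ yields
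\begin{equation}\label{fourier}
C(n)=\sum_{r\le n}\lambda_r\,\p(n-r)+\frac{2\epsilon(-1)^s}{\ell}A(\pi/2,n).
\end{equation}
Since $K_x(X)=2\tan x\sum_{m\ge1}\sin(2mx)X^m$, we have
\begin{equation}\label{Lambda}
\Lambda=\lambda_0+\sum_{k,m\ge1}(-1)^kf_mq^{k^2+2km},\qquad
f_m=\frac{16}{\ell}\sum_{0<j<\ell/2}\frac{\sin^2x_j}{\cos x_j}\sin (j\phi)\sin(2mx_j),
\end{equation}
with $\lambda_0=\mathbf 1_{s=0}-2\epsilon(-1)^s/\ell$. This $f_m$ is odd in $m$ and has period $\ell$.

To see that it agrees with \eqref{fm} for $0<m<\ell/2$, write $\sin^2x/\cos x=\sec x-\cos x$. By orthogonality, the term $-\cos x$ contributes $-2\cdot\mathbf 1_{m\in\{s,s+1\}}$. The contribution $\kappa_m$ of $\sec x$ satisfies $\kappa_0=0$ and
$$
\kappa_m+\kappa_{m+1}=8\cdot\mathbf 1_{m=s}-16\epsilon(-1)^{m+s}/\ell\qquad(0\le m\le\ell/2-1),
$$
which gives the first term of \eqref{fm}. In particular,
\begin{equation}\label{eight}
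|\lambda_0|\le1,\qquad|f_m|\le8\quad\text{for all }m.
\end{equation}

Next we approximate $\p(n)$ by the entire function
$$
G(y)=\frac1{2\pi}\frac{d}{dy}\frac{\sinh\pi\sqrt y}{\sqrt y}=\frac{\pi^2}{12}\,{}_0F_1\Bigl(\frac52;\frac{\pi^2y}4\Bigr).
$$
Zuckerman's formula \cite{Zu} (see also \cite{Si}) states that, for $n\ge1$,
$$
\p(n)=\sum_{k\text{ odd}}k^{-5/2}B_k(n)G(n/k^2),
$$
where $B_1(n)=1$ and $B_k(n)$ is a sum of $\varphi(k)$ roots of unity. We have
$$
\sum_{k\text{ odd}}\varphi(k)k^{-5/2}=\frac{(1-2^{-3/2})\zeta(3/2)}{(1-2^{-5/2})\zeta(5/2)}<1.53,
$$
and the term $k=3$ is $0.128\ldots$. As $G$ increases on $[0,\infty)$, it follows that
\begin{equation}\label{zuck}
|\p(n)-G(n)|\le E(n),\qquad E(y):=0.13\,G(y/9)+0.41\,G(y/25).
\end{equation}
This is also true for $n=0$.

Finally, we need two facts about Appell--Lerch sums. Let $j(x)=(x,Q/x,Q;Q)_\infty$ and
$$
\mathrm m(x,z)=\frac1{j(z)}\sum_{r\in\Z}\frac{(-z)^rQ^{r(r-1)/2}}{1-Q^{r-1}xz}.
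$$
Away from poles, we have \cite[Theorem 3.3]{HM1}
\begin{equation}\label{change}
\mathrm m(x,z_1)-\mathrm m(x,z_0)=\frac{z_0(Q;Q)_\infty^3\,j(z_1/z_0)j(xz_0z_1)}{j(z_0)j(z_1)j(xz_0)j(xz_1)}
\end{equation}
and \cite[Proposition 1.4]{Zw}
\begin{equation}\label{sym}
\frac1{j(b)}\sum_{k\in\Z}\frac{(-b)^kQ^{k(k+1)/2}}{1-aQ^k}=\frac1{j(a)}\sum_{k\in\Z}\frac{(-a)^kQ^{k(k+1)/2}}{1-bQ^k}.
\end{equation}

\section{Two lemmas}
The first lemma says that the distribution of the rank is convex in its tails.

\begin{lem}\label{tail}
Let $n\ge1$, $s\ge5$ and $2s+1\ge1.6\sqrt n$. Then
\begin{equation}\label{convex}
c_s(n)\ge c_{s+1}(n),\ \text{ with equality exactly when $n\le2s$ or $n-2s\in\{3,4\}$.}
\end{equation}
\end{lem}

\begin{proof}
Write $\Delta F(m)=F(m)-F(m-2)$, where sequences vanish at negative arguments. Put $a=\Delta^3\p$, $Q=q^2$ and $\sum b_k(m)q^m=\PP(1-Q^k)^3/(1+Q^k)$. By \eqref{genc},
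\begin{equation}\label{alt}
c_s(n)-c_{s+1}(n)=\sum_{k\ge1}(-1)^{k+1}b_k(m_k),\qquad m_k=n-k^2-2ks.
\end{equation}
We shall show that the first term dominates.

The values $a(0),\dots,a(32)$ are
\begin{equation}\label{alist}
\begin{gathered}
1,2,1,2,5,6,9,14,18,26,38,50,68,94,124,166,222,288,378,496,\\
638,824,1062,1352,1724,2194,2768,3490,4392,5494,6864,8558,10620.
\end{gathered}
\end{equation}
Now let $m\ge20$ and $r\in\{3,5\}$. By \eqref{zuck}, $|\Delta^r\p(m)-\Delta^rG(m)|\le2^r\cdot0.54\,G(m/9)$. Since $G^{(r)}$ is convex and increasing,
\begin{equation}\label{cube}
\Delta^rG(m)=\int_{[0,2]^r}G^{(r)}(m-u_1-\dots-u_r)\,du\ge2^rG^{(r)}(m-r)\ge2^rG^{(r)}(3m/4).
\end{equation}
The quotient $G^{(r)}(3m/4)/G(m/9)$ increases with $m$, because the quotients of corresponding Taylor coefficients increase. Moreover $0.54\,G(20/9)<2.6$, $G'''(15)>45$ and $G^{(5)}(15)>3$. Using \eqref{alist} for $m<20$, we obtain
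\begin{equation}\label{diffs}
|a(m)-\Delta^3G(m)|\le0.06\,\Delta^3G(m)\quad(m\ge20),\qquad \Delta^5\p(m)\ge0\quad(m\ge4).
\end{equation}
The sequence $\Delta a$ begins $1,2,0,0,4,4$. Hence it is non-negative, and non-decreasing in steps of $4$.

We now compare the $b_k$ with $a$. The sequence $b_1$ begins $1,2,0,0,5,6,4,8,14,18,24$, and $\Delta b_1(m)-\Delta b_1(m-4)=\Delta^5\p(m)$. So $\Delta b_1(m)\ge0$ for $m\ge7$. As $b_1(m)+b_1(m-2)=a(m)$, we get
\begin{equation}\label{b1}
b_1(m)\ge a(m)/2>0\qquad(m\ge7).
\end{equation}
The coefficients of $\PP(1-Q^k)^3=(1+Q+\dots+Q^{k-1})^3\sum a(m)q^m$ are non-negative, non-decreasing in steps of $2$, and at most $k^3a(m)$. Division by $1+Q^k$ forms alternating sums of them, so
\begin{equation}\label{bk}
0\le b_k(m)\le k^3a(m).
\end{equation}
For $k=2$ we use $(1+Q)^3/(1+Q^2)=1+3Q+2Q^2(1-Q)/(1+Q^2)$ in the same way to get
\begin{equation}\label{b2}
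b_2(m)\le a(m)+3a(m-2)+2\Delta a(m)\le4a(m).
\end{equation}

Put $g=2s+3\ge13$. We claim that
\begin{equation}\label{growth}
a(m)\ge10\,a(m-g)\qquad(m\le m_1).
\end{equation}
If $m-g<20$, this holds because $g$ is odd, $\Delta a\ge0$, and $a(i+13)\ge10a(i)$ for $i<20$ by \eqref{alist}.

For larger $m$, note that $G'''$ is a multiple of ${}_0F_1(11/2;\pi^2y/4)$. This function has order $1/2$ and only negative zeros, so its logarithmic derivative $\kappa$ is positive and decreasing for $y\ge0$. Its differential equation therefore gives $y\kappa^2+\frac{11}2\kappa\ge\pi^2/4$. By hypothesis $m_1\le(g-2)^2/2.56-(g-2)$, whence
$$
m_1(2.5/g)^2+\tfrac{11}2(2.5/g)<2.45<\pi^2/4.
$$
Thus $\kappa\ge2.5/g$ on $[0,m_1]$. By the integral in \eqref{cube} and by \eqref{diffs}, we have $a(m)/a(m-g)\ge e^{2.5}\cdot0.94/1.06>10$ when $m-g\ge20$. This proves \eqref{growth}.

If $m_2<0$, then \eqref{alt} equals $b_1(m_1)$, and \eqref{convex} follows. Otherwise $m_1\ge13$. Since $m_k=m_1-(k-1)g-(k-1)(k-2)$, we have $a(m_k)\le10^{1-k}a(m_1)$. By \eqref{b1}--\eqref{b2}, the sum \eqref{alt} is at least
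$$
a(m_1)\Bigl(\frac12-\frac4{10}-\sum_{k=4,6,\dots}k^3\,10^{1-k}\Bigr)>0.03\,a(m_1)>0.\qedhere
$$
\end{proof}

The second lemma estimates $C(n)$ uniformly in $s$ and $\ell$. From here on $\nu$ runs over positive odd integers, and
$$
N=\sqrt n,\qquad\xi=2Nh .
$$

\begin{lem}\label{uniform}
Let $n\ge36$ and $5\le\ell\le n$. Then
$$
\Bigl|C(n)-\frac{e^{\pi N}}{8\pi N^5}W\Bigr|\le2e^{\pi N/3},\qquad W=\frac{\xi^4}{h}\sum_{j\ge1}(1+\eta_j)j^2e^{-j\xi}\sin j\phi,
$$
for certain numbers $\eta_j$ which vanish when $x_j>\pi/3$ and satisfy
\begin{equation}\label{eta}
0\le\eta_j\le0.34\,x_j^2+1.03\sum_{\nu\ge3}e^{-(\nu-1)j\xi}.
\end{equation}
\end{lem}

\begin{proof}
Put $q=e^{-t}$ and $P_0=\frac12\sqrt{t/\pi}\,e^{\pi^2/4t}$. Let $\CC$ be the circle $\re(1/t)=4/\pi^2$, parametrized by $t=\frac{\pi^2}4e^{i\psi}\cos\psi$ with $|\psi|<\pi/2$. Substituting $u=1/t$, expanding $e^{y/u}$ and using Laplace's integral for $1/\Gamma$, we find for $y\ge0$ and real $\alpha$ that
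\begin{equation}\label{laplace}
\frac1{2\pi i}\int_\CC P_0e^{yt}dt=G(y),\qquad
\frac1{2\pi i}\int_\CC\sqrt{\frac\pi t}\,e^{\alpha/t+nt}dt=\frac{\sinh(2N\sqrt{\alpha_+})}{N},
\end{equation}
where $\alpha_+=\max(\alpha,0)$. We shall evaluate
$$
I=\frac1{2\pi i}\int_\CC P_0\Lambda e^{nt}dt
$$
exactly, and then compare it with $C(n)$.

For $0<x<\pi/2$ we have $K_x(e^{-2u})=\sin^2x/(\sinh^2u+\sin^2x)$. Poisson summation gives
$$
\Lambda_x=\frac2t\sum_\nu\int_{\mathbb R}e^{(i\pi\nu u-u^2)/t}K_x(e^{-2u})\,du .
$$
Move the path to $\operatorname{Im}u=\pi\nu/2$. It crosses the $\nu$ poles $u=i\gamma$ with $0<\gamma<\pi\nu/2$ and $\gamma\equiv\pm x\pmod\pi$, at which $K_x(e^{-2u})$ has residue $\tan\gamma/2i$. Hence
\begin{equation}\label{poisson}
P_0\Lambda_x=\sqrt{\frac\pi t}\,e^{\pi^2/4t}\sum_\nu\Bigl(\sum_\gamma e^{-\gamma(\pi\nu-\gamma)/t}\tan\gamma-\frac{\sin^2x}\pi\int_{\mathbb R}\frac{e^{-(v^2+\pi^2\nu^2/4)/t}}{\sinh^2v+\cos^2x}\,dv\Bigr).
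\end{equation}

We bound the terms on $\CC$ absolutely, in units of $\sqrt{\pi/|t|}\tan x$. Those with $\gamma=x$ total at most $e/(1-e^{-8x/\pi})\le e(1+\pi/8)/\sin x$. The other poles have $\gamma>\pi/2$ and give at most $\sum_\nu(\nu-1)e^{2-2\nu}<0.04$. The integrals give at most $\sum_\nu e^{1-\nu^2}<1.01$, because $\int_{\mathbb R}dv/(\sinh^2v+\cos^2x)=2x/(\sin x\cos x)$. Therefore $|P_0\Lambda_x|\sin x\le5\sqrt{\pi/|t|}\tan x$. Since $\tan x_j\le2\ell/(\pi(\ell-2j))$ and $\ell\le n$, we get
\begin{equation}\label{oncircle}
|P_0\Lambda|\le22.6\,(1+\log N)|t|^{-1/2},\qquad|P_0|\le0.767|t|^{1/2}\qquad(t\in\CC).
\end{equation}
In particular \eqref{poisson} can be integrated term by term. Only the terms with $\gamma=x$ can have $\alpha>0$ in \eqref{laplace}, so
\begin{equation}\label{I}
I=\frac4{\ell N}\sum_{0<j<\ell/2}\frac{\sin^2x_j}{\cos x_j}\sin (j\phi)\sum_\nu\sinh\Bigl(N\sqrt{(\pi^2-4\pi\nu x_j+4x_j^2)_+}\Bigr).
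\end{equation}

Let $\CC_0$ be the part of $\CC$ with $\re t\le1/n$, and let $\CC_1$ be the rest. Write $\Lambda=\Lambda'+\Lambda''$, where $\Lambda'=\sum_{r\le n}\lambda_rq^r$. By \eqref{laplace},
$$
\sum_{r\le n}\lambda_r\p(n-r)-I=E_1-E_2+E_3-E_4.
$$
Here $E_1=\sum_{r\le n}\lambda_r(\p-G)(n-r)$, and $E_2,E_3,E_4$ are the integrals of $P_0e^{nt}/2\pi i$ against $\Lambda$ on $\CC_0$, against $\Lambda'$ on $\CC_0$, and against $\Lambda''$ on $\CC_1$. In estimating them we use \eqref{Lambda}, \eqref{eight} and $N\ge6$. We also use the following bound, which comes from the convexity of $e^{-u^2/n}/u$:
$$
\sum_{k<N}\frac{1-k^2/n}{k}\le\sum_{k\ge1}\frac{e^{-k^2/n}}k\le\int_{1/2}^\infty e^{-u^2/n}\frac{du}u\le L:=\log N+0.41.
$$

The function $E$ in \eqref{zuck} increases, and $\int_0^nG(y/k^2)dy\le k^3e^{\pi N/k}/4\pi N$. Hence
\begin{align*}
|E_1|&\le E(n)+\sum_{k<N}\frac4k\int_0^{n-k^2}E(y)\,dy\le E(n)+4L\int_0^nE(y)\,dy\\
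&\le\Bigl(0.02+\frac{2.44L}{N}\Bigr)e^{\pi N/3}\le0.92\,e^{\pi N/3}.
\end{align*}

On $\CC_0$ we have $|t|\le\pi/2N$, $|dt|\le1.01\,d|t|$ on each half, $|e^{nt}|\le e$, and $|\Lambda'|\le1+4nL$. So \eqref{oncircle} gives
$$
|E_2|\le50(1+\log N)/\sqrt N,\qquad|E_3|\le3.6L\sqrt N.
$$

On $\CC_1$, summing a geometric series in $m$ for each $k$ gives
$$
|\Lambda''e^{nt}|\le8\sum_{k\ge1}e^{1-k^2/n}\Bigl(1+\frac1{2k\re t}\Bigr).
$$
Now $\frac1{2\pi}\int_\CC|P_0||dt|\le1.49$. With $\cos\psi_0=2/\pi N$, we also have
$$
\frac1{2\pi}\int_{\CC_1}\frac{|P_0|}{\re t}|dt|\le0.384\int_0^{\psi_0}\frac{d\psi}{\cos^{3/2}\psi}\le\frac{0.768}{\sqrt{\cos\psi_0}}\le\sqrt N.
$$
Thus $|E_4|\le29N+11L\sqrt N$.

The last term of \eqref{fourier} is at most $4n/3$ in absolute value, by \eqref{classbound}. This bound and those for $E_2,E_3,E_4$ total less than $358$ at $N=6$, and each decreases after division by $e^{\pi N/3}$. We conclude that $|C(n)-I|\le1.6\,e^{\pi N/3}$.

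It remains to simplify \eqref{I}. A term with $\nu\ge3$ vanishes unless $x_j<0.27$, and a non-zero square root is at most $\pi-2\nu x_j$. The function $\sec x-\cos x$ has non-negative Taylor coefficients. Evaluating it at $\pi/3$, we see that
$$
x^2\le\sin^2x/\cos x\le x^2+0.34x^4\qquad(0\le x\le\pi/3).
$$
For $x_j\le\pi/3$, replace the hyperbolic sine with $\nu=1$ by $\frac12e^{N(\pi-2x_j)}$, at a total cost less than $1$. These terms then become the corresponding terms of $e^{\pi N}W/8\pi N^5$, with $\eta_j$ as in \eqref{eta}.

At most $\ell/5$ indices have $\pi/3<x_j<\pi/2$, and for them $\sinh(N(\pi-2x_j))/\cos x_j\le e^{\pi N/3}$. They contribute at most $0.14\,e^{\pi N/3}$ to $|I|$. Lastly, the terms of $e^{\pi N}W/8\pi N^5$ with $x_j>\pi/3$ total at most
$$
\frac{2e^{\pi N}}{N}\Bigl(\frac{\pi^2}{9\ell}e^{-2\pi N/3}+\frac1\pi\int_{\pi/3}^\infty x^2e^{-2Nx}dx\Bigr)\le0.09\,e^{\pi N/3}.
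$$
Adding the errors proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{formula} and \ref{sign}}

\begin{proof}[Proof of Theorem \ref{formula}]
In this proof $\theta,J,w,\Sigma,T,D$ and $\Theta^{(d)}$ are taken with $y=q^\ell$ in place of $q$. Since $f_m$ is odd and periodic,
$$
\sum_{0<m<\ell/2}f_m\frac{X^m-X^{\ell-m}}{1-X^\ell}=\sum_{m\ge1}f_mX^m=\frac8\ell\sum_{0<j<\ell/2}\sin x_j\sin (j\phi)\,K_{x_j}(X).
$$
Using this in \eqref{Lambda}, and also letting $X\to1$, we obtain
\begin{equation}\label{LS}
\Lambda=\lambda_0+\sum_{0<m<\ell/2}f_mS(m),\qquad\lambda_0=\sum_{0<m<\ell/2}f_m\Bigl(\frac12-\frac m\ell\Bigr),
\end{equation}
where $S(m)=\sum_{k\ne0}(-1)^kq^{k^2+2mk}/(1-y^{2k})$.

Take $Q=y^{2\ell}$, $x=zwy^{-2m}$, $z_1=wy^{2a+2m}$ and $z_0=w$ in \eqref{change}. Writing $k=a+\ell r$, we get
\begin{align*}
\sum_{k\equiv a\,(\ell)}&\frac{(-1)^kq^{k^2+2mk}}{1-zy^{2k}}=(-1)^aq^{a^2+2am}\theta(z_1)\,\mathrm m(x,z_1)\\
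&=(-1)^aq^{a^2+2am}\Bigl(\theta(z_1)\,\mathrm m(x,w)+\frac{J^3\theta(y^{2a+2m})\theta(wzy^{2a})}{\theta(w)\theta(y^{2m}/z)\theta(zy^{2a})}\Bigr).
\end{align*}
Sum over $0\le a<\ell$, subtract $1/(1-z)$, and let $z\to1$. We have $\mathrm m(wy^{-2m},w)=-y^{2m}\Sigma(m)$, and the triple product identity gives
\begin{equation}\label{split}
\sum_{a=0}^{\ell-1}(-1)^aq^{a^2+2am}\theta(wy^{2a+2m})=(-1)^mq^{-m^2}/\PP .
\end{equation}
Both $\theta(wz)$ and $\theta(z)/(1-z)$ are invariant under $z\to1/z$, so their derivatives vanish at $z=1$. Hence the quotient with $a=0$, less $1/(1-z)$, tends to $-Z(y^{2m})$, where $Z(u)=u\theta'(u)/\theta(u)$. Thus
\begin{equation}\label{S}
S(m)=-(-1)^mq^{2\ell m-m^2}\frac{\Sigma(m)}{\PP}-Z(y^{2m})+\sum_{a=1}^{\ell-1}(-1)^aq^{a^2+2am}T(m,a).
\end{equation}

To remove $Z$ we use $Z(Qu)=Z(u)-1$ and the classical identity
$$
2Z(u)+Z(v)-Z(u^2v)=1-\frac{J^3\theta(u^2)\theta(uv)^2}{\theta(u)^2\theta(v)\theta(u^2v)}.
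$$
(Its two sides are invariant under $v\to Qv$, have the same principal parts, and agree at $v=1/u$.) Take $u=y^{2m}$ and $v=yu^{2k-1}$, and sum over $0\le k<\ell$. The result is $-Z(y^{2m})=m/\ell-1/2+T(m,0)$. Now \eqref{LS} and \eqref{S} give
$$
\PP\Lambda=\PP V-\sum_{0<m<\ell/2}(-1)^mf_mq^{2\ell m-m^2}\Sigma(m),
$$
where
$$
V=\sum_{0<m<\ell/2}f_m\sum_{a=0}^{\ell-1}(-1)^aq^{a^2+2am}T(m,a).
$$

Consider multiplication by $1/\PP$ on $\mathbb C((q))$, in the basis $1,q,\dots,q^{\ell-1}$ over $\mathbb C((y))$. Its determinant is $\prod_{\zeta^\ell=1}1/\PP(\zeta q)=D$. By \eqref{split} with $m=0$, replacing column $d$ of its matrix by the coordinates of $V$ produces $\Theta^{(d)}$. By Cramer's rule, coordinate $d$ of $\PP V$ is $\det\Theta^{(d)}/D$. The theorem follows from \eqref{class} and \eqref{fourier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}]
We must show that $C(n)=0$ in cases (i) and (ii), and that $C(n)>0$ otherwise.

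Suppose first that \eqref{convex} holds for $s$ and for all larger indices. By \eqref{wrap}, $C(n)/2$ is a sum of differences $c_i(n)-c_{i+1}(n)$ with $i\ge s$. The index $i=s$ always occurs, and $i=s+1$ occurs unless $\ell=2s+2$. If $n-2s\in\{3,4\}$, the only non-zero difference is the one with $i=s+1$. So the assertion holds for this $s$ and $n$ and for every $\ell$. By Lemma \ref{tail}, this settles the cases with $s\ge5$ and $2s+1\ge1.6N$. Four ranges remain.

\medskip
\noindent\emph{The range $\ell\ge5$, $n\ge36$, $2s+1<1.6N$.}
For $\ell\ge n$ we have $C(n)=2c_s(n)$, so we may assume that $\ell\le n$. By Lemma \ref{uniform} it suffices to prove that
\begin{equation}\label{goal}
W>16\pi N^5e^{-2\pi N/3}.
\end{equation}
The right side is less than $1.37$. We use $|\sin j\phi|\le j\sin\phi$ throughout.

Suppose that $\xi\ge\pi$. Then $\eta_j\le0.38$ for $j\ge2$, and $\sin\phi\ge\sin h\ge0.935h$. Comparing the first term of $W$ with the rest, we find that
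$$
W\ge0.935\,\xi^4e^{-\xi}(1-13e^{-\xi}).
$$
This bound is log-concave on $[\pi,2\pi N/5]$, so only the endpoints need checking. At $\pi$ it exceeds $1.7$. At $2\pi N/5$ it exceeds $2.31N^4e^{-2\pi N/5}$, and $2.31e^{4\pi N/15}>16\pi N$ for $N\ge6$. Hence \eqref{goal} holds.

Now suppose that $\xi<\pi$. Put
$$
F_r(\xi)=\sum_{j\ge1}j^re^{-j\xi},\qquad u=\cosh\xi-1,\qquad p=\frac{1-\cos\phi}{u}\le\frac{\phi^2}{\xi^2}=\frac{(2s+1)^2}{4n}<0.64.
$$
Differentiate $\sum_j e^{-j\xi}\sin j\phi=\sin\phi/(2\cosh\xi-2\cos\phi)$ twice with respect to $\xi$. This gives $F_3(\xi)=(3+u)/2u^2$ and
$$
\sum_{j\ge1}j^2e^{-j\xi}\sin j\phi=\rho\,F_3(\xi)\sin\phi,\qquad\rho=\frac1{(1+p)^3}\Bigl(1-p\,\frac{1+u}{3+u}\Bigr)\ge\frac{1-p}{(1+p)^3}.
$$
From $F_r(\xi)=r!\sum_{k\in\Z}(\xi+2\pi ik)^{-r-1}$ and $\xi<\pi$ we get
$$
\Bigl|\frac{\xi^{r+1}F_r(\xi)}{r!}-1\Bigr|\le2\sum_{k\ge1}(1+4k^2)^{-(r+1)/2}.
$$
So $\xi^4F_3(\xi)\ge5.46$ and $\xi^6F_5(\xi)\le122$. Also $v^4F_3(v)\le12$ for every $v>0$, because $\cosh v-1\ge\max(v^2/2,v^4/12)$. By \eqref{eta},
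$$
W\ge\frac{\sin\phi}h\Bigl(5.46\rho-\frac{0.34\cdot122}{4n}-1.03\cdot12\sum_{\nu\ge3}\nu^{-4}\Bigr)\ge\frac{\sin\phi}h(5.46\rho-0.47).
$$
There are three cases.
\begin{itemize}
\item If $\phi\le\pi/2$ and $s\le2$, then $p\le25/144$ and $\rho\ge0.51$. Also $\sin\phi/h\ge2/\pi$.
\item If $\phi\le\pi/2$ and $s\ge3$, then $u\le1/p$, so
$$p\,\frac{1+u}{3+u}\le \frac{p(1+p)}{1+3p}<0.36$$
and $\rho\ge0.145$. Also $\sin\phi/h\ge14/\pi$.
\item If $\phi>\pi/2$, then $p\le\sin^2(\phi/2)/\sinh^2(5\phi/8)\le0.38$ and $\rho\ge0.235$. Since $\phi<0.8\pi$ and $h<\pi/12$, we have $\sin\phi/h\ge2.24$.
\end{itemize}
In each case $W>1.4$, which proves \eqref{goal}.

\medskip
\noindent\emph{The range $\ell=3$.}
Partial fractions turn \eqref{gen} into
$$
\PP\Lambda_x=\frac{1-z}{1+z}\Bigl(1+2z\PP\sum_{k\in\Z}\frac{(-1)^kq^{k^2+2k}}{1-zq^{2k}}\Bigr).
$$
Apply \eqref{sym} with $Q=q^2$, $a=z$ and $b=q$. Then use $j(z)=\sum_k(-z)^{k+1}q^{k^2+k}$ and combine the terms $k$ and $-1-k$. Expanding $(1+q^{2k+1})/(1-q^{2k+1})$, we obtain
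\begin{equation}\label{dual}
\sum_{n\ge0}A(x,n)q^n=\frac1{(q^2,zq^2,q^2/z;q^2)_\infty}\sum_{r\in\Z}\sum_{k\ge0}(-1)^k\frac{\cos(2k+1)x}{\cos x}\,q^{e(k,r)},
\end{equation}
where $e(k,r)=k^2+k+(2k+1)|r|$.

For $\ell=3$ we have $C(n)=A(\pi/3,n)$. At $x=\pi/3$ the denominator in \eqref{dual} is $(q^6;q^6)_\infty$, and the inner coefficients are $1,2,1,-1,-2,-1$, repeated periodically. Pair each positive term $k$ with the term $k+3$. Since $e(k+3,r)-e(k,r)=6(k+|r|+2)$, each pair has non-negative coefficients after division by $1-q^6$. The pair with $k=0$ and $r=n$ shows that $C(n)>0$.

\medskip
\noindent\emph{The range $\ell=4$, $n\ge36$.}
Here $2C(n)=A(\pi/4,n)+(-1)^sA(\pi/2,n)$. At $x=\pi/4$ the prefactor in \eqref{dual} is $\sum\ps(m)q^{2m}$, where $\ps(m)$ counts the partitions of $m$ with no part congruent to $2$ modulo $4$. The difference $\ps(m)-\ps(m-1)$ counts those without a part $1$. So $\ps$ is non-decreasing and $\ps(m)\ge m-1$.

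The inner coefficients are now $1,1,-1,-1$, repeated periodically. Pairing each positive term $k$ with $k+2$ again gives non-negative contributions. Let $M=\lfloor2n/5\rfloor\ge14$. For $m\le M$, the two pairs with $k=0$ and $|r|=n-2m$ each contribute $\ps(m)-\ps(m-2|r|-3)=\ps(m)$. Therefore
$$
A(\pi/4,n)\ge M(M-1)\ge10(M+1)>4n,
$$
and $C(n)>0$ by \eqref{classbound}.

\medskip
\noindent\emph{The range $\ell\ge4$, $n\le35$.}
Table \ref{tab} is the expansion of \eqref{genc}. For $m\ge8$ only the term $k=1$ contributes in this range, so $c_m(n)=c_8(n-2m+16)$. Each row can be checked against $\sum_m(2m+1)c_m(n)=\p(n)/2$.

The table shows that \eqref{convex} holds for $s=2,3,4$, and Lemma \ref{tail} gives it for $s\ge5$. This settles $s\ge2$. It also shows that for $s\le1$ the terms of \eqref{wrap} with $k\ge1$ are non-negative. We may assume that $n>2s$, as otherwise every term vanishes.

The table gives $c_0>c_6$ for $n\ge1$ and $c_1>c_4$ for $n\ge3$. So the term $k=0$ is positive when $s=0$ and $\ell\ge7$, and when $s=1$ and $\ell\ge6$. For the five remaining pairs, \eqref{wrap} gives these lower bounds for $C(n)/2$:
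$$
\begin{array}{c|l}
(s,\ell)&\text{lower bound}\\\hline
(0,4)&c_0-c_3+c_4-c_7+c_8-c_{11}\\
(1,4)&c_1-c_2+c_5-c_6\\
(0,5)&c_0-c_4+c_5-c_9\\
(1,5)&c_1-c_3+c_6-c_8\\
(0,6)&c_0-c_5+c_6-c_{11}
\end{array}
$$
By Table \ref{tab} they are positive for $2s<n\le35$, except for $(s,\ell)=(1,4)$ with $n=5,6$. There $C(n)=0$, in agreement with (ii).
\end{proof}

\begin{table}[ht]
\caption{The numbers $c_m(n)$. Blank entries are zero.}\label{tab}
\footnotesize
$\begin{array}{r|rrrrrrrrr}
n&c_0&c_1&c_2&c_3&c_4&c_5&c_6&c_7&c_8\\\hline
1&1\\
2&2\\
3&1&1\\
4&1&2\\
5&4&1&1\\
6&4&2&2\\
7&2&6&1&1\\
8&5&7&2&2\\
9&7&8&6&1&1\\
10&8&12&8&2&2\\
11&12&16&10&6&1&1\\
12&12&23&15&8&2&2\\
13&16&30&22&10&6&1&1\\
14&24&38&30&16&8&2&2\\
15&25&53&40&24&10&6&1&1\\
16&33&68&55&33&16&8&2&2\\
17&46&86&74&46&24&10&6&1&1\\
18&54&112&100&62&34&16&8&2&2\\
19&68&144&132&84&48&24&10&6&1\\
20&88&184&170&117&65&34&16&8&2\\
21&108&233&225&154&90&48&24&10&6\\
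22&132&298&290&204&124&66&34&16&8\\
23&168&376&370&274&164&92&48&24&10\\
24&207&471&480&354&221&127&66&34&16\\
25&255&592&612&460&296&170&92&48&24\\
26&324&736&776&600&388&228&128&66&34\\
27&392&920&985&769&510&306&172&92&48\\
28&480&1146&1240&986&666&405&231&128&66\\
29&600&1416&1556&1262&862&532&312&172&92\\
30&728&1752&1952&1600&1112&700&412&232&128\\
31&890&2162&2434&2026&1428&912&542&314&172\\
32&1094&2659&3023&2560&1824&1178&717&415&232\\
33&1328&3262&3758&3209&2323&1522&934&548&314\\
34&1616&3996&4648&4016&2948&1952&1212&724&416\\
35&1973&4881&5728&5020&3720&2492&1572&944&550
\end{array}$
\end{table}

\section{Proof of Theorem \ref{five}}

\begin{proof}
Let $k=q[1][2]/([3][4])$ be Ramanujan's parameter, and put $u=1+k-k^2$ and $v=1-4k-k^2$. The identities for $k$ in \cite[Section 1.8]{AB} and \cite{Co} read, in product form,
\begin{equation}\label{k}
\begin{gathered}
1+k=\frac{[2]^2[5]}{[1][4]^2},\qquad1-k=\frac{[1][4][5]}{[2][3]^2},\\
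u=\frac{[2]^3[4]}{[1][3]^3},\qquad v=[1]^4[2]^3[3]^2[4][5]^2.
\end{gathered}
\end{equation}
Put $U=J/([1]^6[3]^7[4])$ and $U'=J[4]^2/(q[2]^3[3])$. Using \eqref{k}, we rewrite the two formulas of \cite[Theorem 1.2]{LO} term by term as
\begin{align*}
R_{02}(0)&=U\Bigl(1+\frac{k^2v}{(1-k^2)u}+\frac{4k}{1-k^2}-\frac{10k^2}{(1+k)u}\Bigr)=\frac{U(1+6k-k^2)}{(1+k)u},\\
R_{02}(4)-4q\Sigma(1)&=2U'\Bigl(-\frac{5k(1+k)}v-1+\frac{(1+k)^2u}{(1-k)v}\Bigr)=\frac{2kU'(3-k)(1+k^2)}{(1-k)v}.
\end{align*}
Now
$$
1+6k-k^2=u+5k,\qquad(3-k)(1+k^2)=(1-k)^3+2(1+k),
$$
and \eqref{k} turns these into the stated formulas.

The function $k$ is a non-constant modular function on $\Gamma_1(10)$ \cite{LP}, so it takes every value on the compact curve $X_1(10)$. By \eqref{k}, it omits eight values on the upper half-plane: $0$, $\infty$, $\pm1$, and the four roots of $uv$. These must be its values at the eight cusps, and so every other value is taken in $0<|q|<1$. The two sums of products vanish where $k=3+\sqrt{10}$ and $k=3$, respectively. A single product has no zero in this region.
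\end{proof}

\end{document}
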